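\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Difference sets and the weighted O'Neil inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sufficient condition of Nursultanov and Tikhonov for the two-weight O'Neil inequality can be weakened by a power of the doubling constant $|E-W|/|E|$. This yields a characterization of all pairs of weights for which the inequality holds throughout the Stein--Weiss range of exponents. For a single triple of exponents we give a necessary condition and a sufficient condition that differ by a power of a logarithm, and we prove that some gap is unavoidable.
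\end{abstract}
\maketitle

\section{Introduction}

We consider convolutions $K*f$ on $\R^n$ in which only the size of the kernel $K$ is known. O'Neil \cite{ON} proved that $L^p*L^{r,\infty}\subset L^q$ if $1<p<q<\infty$ and $1/r=1/p'+1/q$. For weights $\mu$ and $\nu$, that is, nonnegative locally integrable functions, the weighted version $L^p(\mu^{-1})*L^{r,\infty}\subset L^q(\nu)$ is the inequality
\begin{equation}\label{main}
\|\nu\cdot (K*(\mu f))\|_q\le \cN\,\|K\|_{r,\infty}\|f\|_p .
\end{equation}
Let $\cN=\cN(\mu,\nu)\in[0,\infty]$ be the best constant in \eqref{main}. Let $\cY\le\cN$ be the best constant in the weighted Young inequality, where $\|K\|_{r}$ replaces $\|K\|_{r,\infty}$. Unless stated otherwise,
$$
1<p\le q<\infty,\qquad 1<r<\infty,\qquad \delta:=\frac1{p'}+\frac1q-\frac1r .
$$

Power weights were treated by Stein and Weiss \cite{SW} and by Kerman \cite{Ke}; see also \cite{GFWZ}. For $\mu=|x|^{-n\alpha}$ and $\nu=|x|^{-n\beta}$ one has $\cN<\infty$ exactly when $\alpha,\beta\ge0$ and
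\begin{equation}\label{SWrange}
\alpha<1/p',\qquad \beta<1/q,\qquad \delta=\alpha+\beta;
\end{equation}
see \cite[Cor.~1]{NT}. We call \eqref{SWrange} the Stein--Weiss range.

General weights were studied by Nursultanov and Tikhonov. Write $\mu(W)=\int_W\mu$ and
$$
\cS_\theta:=\sup_{|E|=|W|}\frac{\nu(E)\mu(W)}{|E|^{2-\delta}}\left(\frac{|E|}{|E-W|}\right)^{\theta},\qquad \cG:=\cS_0,\qquad \cS:=\cS_{1/r}.
$$

\begin{thma}[{\cite[Th.~1]{NT}}]
The condition $\cS<\infty$ is necessary for \eqref{main}. The condition $\cG<\infty$ is sufficient, provided that
\begin{equation}\label{reg}
\mu^*(\lambda t)\lesssim\lambda^{-\alpha}\mu^*(t),\qquad \nu^*(\lambda t)\lesssim\lambda^{-\beta}\nu^*(t)\qquad(\lambda\ge1,\ t>0)
\end{equation}
for some $\alpha,\beta\ge0$ with $\alpha>1/p'-1/r$ and $\beta>1/q-1/r$.
\end{thma}

This sufficient condition depends only on the decreasing rearrangements $\mu^*$ and $\nu^*$. So do the conditions obtained from Hardy's inequalities by the method of Heinig \cite{He}; see Section~\ref{final}, and \cite{Kr} for weighted Lorentz spaces. The necessary condition, in contrast, depends on the additive structure of the sets where the weights are large. For the Riesz kernel there is a complete answer by testing on cubes \cite{Sa}, but it relies on the shape of that kernel. We are led to two questions.

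\begin{problem}
Is there a sufficient condition for \eqref{main} that gains from the size of $E-W$?
\end{problem}

\begin{problem}
Can the weights in \eqref{main} be characterized in terms of difference sets? In particular, is the condition $\cS<\infty$ sufficient?
\end{problem}

We answer the first question affirmatively. The answer to the second is negative for each fixed triple $(p,q,r)$ with $\delta>0$. It becomes affirmative if \eqref{main} is required in the whole range \eqref{SWrange} and $E$, $W$ may have different measures. The main tool is a variant of the Balog--Szemer\'edi--Gowers theorem \cite{BS,Go}. That theorem is a familiar tool in the inverse theory of unweighted convolutions; see, e.g., \cite{Sh}.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $n$ and the parameters involved. Whenever $|E-W|$ occurs in a condition, $E$ and $W$ are compact sets of positive measure. By inner regularity this does not affect $\cG$. Further, $\|K\|_{r,\infty}=\sup_t t^{1/r}K^*(t)$, $\mu^{**}(t)=t^{-1}\int_0^t\mu^*$, $Q=[0,1]^n$, and $\log=\log_2$. In the proofs we put
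$$
a=1/p',\qquad b=1/q,\qquad c=1/r,
$$
so that $a+b\le1$ and $\delta=a+b-c$. By duality, $\cN$ is the supremum of
$$
\Lambda(f,g,K):=\iint f(x)\mu(x)K(y-x)g(y)\nu(y)\,dx\,dy
$$
over nonnegative functions with $\|f\|_p=\|g\|_{q'}=\|K\|_{r,\infty}=1$.

\section{Main results}

Our first theorem solves Problem 1. With $M=\max(|E|,|W|)$ and $m=\min(|E|,|W|)$, put
\begin{equation}\label{Ste}
\cS_{\theta,\eps}:=\sup_{E,W}\frac{\nu(E)\mu(W)}{|W|^{1/p}|E|^{1/q'}M^{1/r}}\left(\frac Mm\right)^{\eps}\left(\frac{M}{|E-W|}\right)^{\theta}.
\end{equation}

\begin{theorem}\label{T1}
Let $\eps>0$ and
\begin{equation}\label{theta}
0\le\theta<\min\Big\{\frac\eps4,\ \frac1{9r},\ \frac1{2r'}\Big\}.
\end{equation}
Then $\cN\lesssim\cS_{\theta,\eps}$ for all weights $\mu$ and $\nu$.
\end{theorem}

\begin{remark}
Under \eqref{reg} we have $\cS_{0,\eps}\lesssim\cG$ for some $\eps>0$. Hence the case $\theta=0$ already contains the sufficiency part of Theorem A. Since $|E-W|\ge M$, the hypothesis becomes weaker as $\theta$ grows. Whenever $\delta>0$, Theorem \ref{T1} applies to some weights with $\cG=\infty$. These claims are verified in Sections \ref{S4} and \ref{S6}.
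\end{remark}

In the range where Theorem A needs no regularity, sets of equal measure are enough.

\begin{corollary}\label{C1}
Let $r<\min(p',q)$ and
$$
0\le\theta<\min\Big\{\frac15\Big(\frac1r-\frac1{\min(p',q)}\Big),\ \frac1{9r},\ \frac1{2r'}\Big\}.
$$
Then $\cS_{1/r}\le\cN\lesssim\cS_\theta$ for all weights.
\end{corollary}

The possibility of taking $\theta>0$ leads to a necessary and sufficient condition. It describes all pairs of weights that satisfy \eqref{main} for every triple for which a given pair of power weights does.

\begin{theorem}\label{T2}
Let $\alpha,\beta\ge0$ and $0<\alpha+\beta<1$. For arbitrary weights $\mu$ and $\nu$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\cN<\infty$ for every triple $(p,q,r)$ in the range \eqref{SWrange}.
\item[(ii)] $\cY<\infty$ for every such triple.
\item[(iii)] For every $\eta>0$ there is $C_\eta$ such that, for all $E$ and $W$,
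\begin{equation}\label{char}
\nu(E)\mu(W)\le C_\eta\,|W|^{1-\alpha}|E|^{1-\beta}\left(\frac{|E-W|^2}{|E||W|}\right)^{\eta}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C2}
Let $0<\alpha<1$. Then $L^p(\mu^{-1})*L^{r,\infty}\subset L^q$ for all triples with $\delta=\alpha<1/p'$ if and only if, for every $\eta>0$,
$$
\sup_W\frac{\mu(W)}{|W|^{1-\alpha}}\left(\frac{|W|}{|W-W|}\right)^\eta<\infty .
$$
\end{corollary}

\begin{remark}
With $\eta=0$ the last condition would say that $\mu\in L^{1/\alpha,\infty}$. The classes above are larger. For example, if $n\ge2$, the weights $|x_1\cdots x_n|^{-\alpha}$ and $|x_1\cdots x_n|^{-\beta}$ satisfy (ii), by the one-dimensional inequality applied in each variable. Thus they satisfy (iii), although $\cG=\infty$.
\end{remark}

We return to a fixed triple. For measurable sets $W,E,F$ of finite measure put
$$
T:=|\{(x,y)\in W\times E:\ y-x\in F\}|.
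$$
When $T>0$, define
\begin{equation}\label{RD}
R:=\frac{(\inf_W\mu)(\inf_E\nu)\,T}{|W|^{1/p}|E|^{1/q'}|F|^{1/r}},\qquad
\Delta:=\frac{\max(|W|,|E|,|F|)^2}{T}\ge1 .
\end{equation}
Let $\cT_\sigma$ be the supremum of $R\,(1+\log\Delta)^\sigma$ over all such $W,E,F$.

\begin{theorem}\label{T3}
If $\sigma>3$, then $\cT_0\le\cY\le\cN\lesssim\cT_\sigma$ for all weights.
\end{theorem}

Finally, we show that the gaps in Corollary \ref{C1} and Theorem \ref{T3} cannot be closed. For a non-decreasing function $\Phi:[1,\infty)\to(0,\infty)$ let
$$
\cS[\Phi]:=\sup_{E,W}\frac{\nu(E)\mu(W)}{|W|^{1/p}|E|^{1/q'}|E-W|^{1/r}}\,\Phi\left(\frac{|E-W|^2}{|E||W|}\right).
$$
Since $\Lambda(\chi_W,\chi_E,\chi_{E-W})=\nu(E)\mu(W)$, we have
\begin{equation}\label{nec}
\cS\le\cS[1]\le\cY\le\cN .
\end{equation}

\begin{theorem}\label{T4}
Let $\delta>0$.

\textnormal{(A)} If $\Phi$ is unbounded, there are weights with $\cN<\infty$ and $\cS[\Phi]=\infty$, even when the supremum is restricted to $|E|=|W|$. In particular, $\cS_\theta<\infty$ is not necessary for any $\theta<1/r$.

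\textnormal{(B)} For some $\eta>0$ there are weights with $\cS[t^\eta]<\infty$ and $\cY=\infty$. Also, for each
$$
\theta>\theta_r:=\frac1{r'}\log\frac{r'+1}{2}
$$
there are weights with $\cS_\theta<\infty$ and $\cY=\infty$.

\textnormal{(C)} There are weights with $\cY<\infty$ and $\cN=\infty$.
\end{theorem}

\begin{remark}
Note that $\theta_r<1/r$. By (A) and (B), none of the conditions $\cS_\theta<\infty$ or $\cS[\Phi]<\infty$ characterizes \eqref{main}. By (C), it is not enough to test \eqref{main} on the kernels $K=\chi_F$, even with arbitrary $f$. In particular, Theorem \ref{T3} fails for $\sigma=0$. The assumption $\delta>0$ excludes only trivial cases. Indeed, testing on small balls and O'Neil's inequality show that $\cN\asymp\|\mu\|_\infty\|\nu\|_\infty$ for $\delta=0$, and that $\cN=\infty$ for $\delta<0$ unless one of the weights vanishes.
\end{remark}

\section{Lemmas}

The first lemma follows the proof of the Balog--Szemer\'edi--Gowers theorem by dependent random choice and paths of length three; see \cite{Go}, \cite{SSV} and \cite[\S6.4]{TV}. We choose the random set in one of two ways. The second way is what allows us to include $p=q$.

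\begin{lemma}\label{L1}
Let $W,E,F$ have finite measure and let $T>0$. Put
$$
\rho=\frac{T}{|W||E|},\qquad \gamma=\frac{T}{|W||F|},\qquad \kappa=\max(\rho,\gamma)\le1 .
$$
There are measurable sets $W'\subset W$, $E'\subset E$ and $D\supset E'-W'$ such that
$$
|W'|\ge\frac{\kappa|W|}6,\qquad |E'|\ge\max\Big\{\frac{\rho|E|}4,\frac{\gamma^2|W|}{12}\Big\},\qquad |D|\lesssim\frac{|E|^2}{\rho^2\gamma^3|W|}.
$$
\end{lemma}

\begin{proof}
Note that $\rho|E|=\gamma|F|$. Let $d(x)=|E\cap(x+F)|$ and $W_0=\{x\in W:d(x)\ge\rho|E|/2\}$. Since $\int_Wd=T$, we have $\int_{W_0}d\ge T/2$. Define a random set $U\subset W_0$ and a function $h$ as follows.

If $\rho\ge\gamma$, take $\omega$ uniformly in $E$ and put
$$
U=W_0\cap(\omega-F),\qquad h(z)=|F\cap(F+z)|/|E| .
$$
If $\rho<\gamma$, take $\omega$ uniformly in $F$ and put
$$
U=W_0\cap(E-\omega),\qquad h(z)=|E\cap(E+z)|/|F| .
$$
A point $x\in W_0$ lies in $U$ with probability $d(x)/|E|$ in the first case and $d(x)/|F|$ in the second. In both cases
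$$
\mathbb E|U|\ge\frac{\kappa|W|}2,\qquad \mathbb P(x,x'\in U)\le h(x'-x),\qquad \int h=\frac{\kappa^3|E|}{\rho\gamma^2}.
$$

Let $\tau=\rho/16$ and $P=\{h\ge\tau\kappa^2/8\}$. Then $|P|\le2^7\kappa|E|/(\rho\gamma)^2$. Let $B(U)$ be the measure of the set of pairs $(x,x')\in U\times U$ with $x'-x\notin P$. We have $\mathbb EB(U)\le\tau\kappa^2|W|^2/8$, and therefore
$$
\mathbb E\big(|U|^2-B(U)/\tau\big)\ge\kappa^2|W|^2/8 .
$$
Fix $U$ with $|U|\ge\kappa|W|/3$ and $B(U)\le\tau|U|^2$, and set
\begin{align*}
W'&=\big\{x\in U:\ |\{x'\in U:x'-x\notin P\}|\le2\tau|U|\big\},\\
E'&=\big\{y\in E:\ |U\cap(y-F)|\ge\rho|U|/4\big\}.
\end{align*}
By Chebyshev's inequality $|W'|\ge|U|/2$. Next,
$$
\int_E|U\cap(y-F)|\,dy=\int_Ud\ge\rho|E||U|/2,
$$
so the integral over $E'$ is at least $\rho|E||U|/4$. The integrand does not exceed $\min(|U|,|F|)$. Hence $|E'|\ge\rho|E|/4$ and $|E'|\ge\gamma|U|/4\ge\gamma^2|W|/12$.

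If $x\in W'$ and $y\in E'$, the points $x'\in U$ with $y-x'\in F$ and $x'-x\in P$ form a set of measure at least $\rho|U|/4-2\tau|U|=\rho|U|/8$. Thus $E'-W'$ lies in $D=\{\chi_F*\chi_P\ge\rho|U|/8\}$, and
$$
|D|\le\frac{8|F||P|}{\rho|U|}\lesssim\frac{|E|^2}{\rho^2\gamma^3|W|}.\qedhere
$$
\end{proof}

The other three lemmas are needed only for Theorem \ref{T4}. The next one is a discrete Pr\'ekopa--Leindler inequality. Inequalities of this type, and their proof by induction on the dimension, can be found in \cite{BDFKK,BIKM}. Sharp versions are in \cite{GR}. We include a short proof of the form we need.

\begin{lemma}\label{L2}
Let $A=\{1,\dots,L_1\}$ and $B=\{1,\dots,L_2\}$. Let $s,t>0$, $\kappa=s+t>1$, $C_\kappa=2^{1/(\kappa-1)}$, and
$$
\Gamma(s,t)=\Big(\frac\kappa s(L_1+C_\kappa)^{1-\kappa}\Big)^{s/\kappa}\Big(\frac\kappa t(L_2+C_\kappa)^{1-\kappa}\Big)^{t/\kappa}.
$$
For nonnegative functions $\varphi$ on $A^d$ and $\psi$ on $B^d$,
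$$
\sum_{z\in(B-A)^d}\ \max_{y-x=z}\varphi(x)^s\psi(y)^t\ge\Gamma(s,t)^d\Big(\sum\varphi\Big)^s\Big(\sum\psi\Big)^t .
$$
\end{lemma}

\begin{proof}
Let $d=1$ and $\max\varphi=\max\psi=1$. For $0<u<1$, the maximum exceeds $u$ on the set $\{\psi^\kappa>u\}-\{\varphi^\kappa>u\}$. This set has at least $\#\{\varphi^\kappa>u\}+\#\{\psi^\kappa>u\}-1$ elements. Integrating in $u$, we see that the left-hand side is at least
$$
\Big(\sum\varphi^\kappa-\tfrac12\Big)+\Big(\sum\psi^\kappa-\tfrac12\Big).
$$
Write the largest term of $\sum\varphi$ as $2^{-1/\kappa}\cdot2^{1/\kappa}$. H\"older's inequality then gives
$$
\Big(\sum\varphi\Big)^\kappa\le\Big(\sum\varphi^\kappa-\tfrac12\Big)(L_1+C_\kappa)^{\kappa-1},
$$
and likewise for $\psi$. The case $d=1$ now follows from $X+Y\ge(\kappa X/s)^{s/\kappa}(\kappa Y/t)^{t/\kappa}$.

For $d>1$, write $z=(z_1,z')$ and move the maximum over $y_1-x_1=z_1$ outside the sum over $z'$. This does not increase the left-hand side. Apply the inequality in dimension $d-1$, and then in dimension one.
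\end{proof}

\begin{lemma}\label{L3}
Let $\delta>0$. For every $0<\kappa<1$ there is a compact set $V\subset Q$ with $\kappa/2\le|V|\le2\kappa$ and $\cN(\chi_V,\chi_V)\lesssim\kappa^{a+b}$. The implied constant does not depend on $\kappa$.
\end{lemma}

\begin{proof}
Let $V$ be the set of $x\in Q$ for which $Jx_1^2\in\Z+[0,\kappa]$, where $J$ is large. Put $w=\chi_V-\kappa\chi_Q$. The $1$-periodic extension of $\chi_{[0,\kappa]}-\kappa$ has mean zero and Fourier coefficients $O(1/|j|)$. By van der Corput's lemma,
$$
\Big|\int_0^1e^{2\pi i(jJu^2-\xi u)}du\Big|\lesssim(|j|J)^{-1/2}\qquad(j\neq0).
$$
Thus $\zeta:=\|\widehat w\|_\infty\lesssim J^{-1/2}$. In particular, $|V|\to\kappa$ as $J\to\infty$. Convolution with $w$ has norm at most $1$ from $L^1$ to $L^\infty$, and at most $\zeta$ on $L^2$. By interpolation, for $\varphi,\psi\ge0$ and $1<t<2$,
\begin{equation}\label{unif}
\int_V\varphi*\psi\le\kappa\|\varphi\|_1\|\psi\|_1+\zeta^{2/t'}\|\varphi\|_t\|\psi\|_t .
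\end{equation}

Let $\|f\|_p=\|g\|_{q'}=\|K\|_{r,\infty}=1$. We may assume that $f$ and $g$ are supported in $V$, and $K$ in $[-1,1]^n$. Choose $0<a_1<a$ and $0<b_1<b$ with $c_1:=a_1+b_1>c$. Put
$$
f_1=f^{1/(1-a_1)},\qquad g_1=g^{1/(1-b_1)},\qquad K_1=K^{1/c_1}.
$$
These functions have norms $\lesssim1$ in $L^1$ and in $L^t$, for some $t\in(1,2)$ depending only on the exponents. We have $fgK=(f_1g_1)^{1-c_1}(f_1K_1)^{b_1}(g_1K_1)^{a_1}$. H\"older's inequality on $V\times V$ and \eqref{unif} give
$$
\Lambda(f,g,K)\lesssim\kappa^{c_1}\|f_1\|_1^{1-a_1}\|g_1\|_1^{1-b_1}+o(1)\le\kappa^{c_1}|V|^{a-a_1}|V|^{b-b_1}+o(1).
$$
Here $o(1)\to0$ as $J\to\infty$, uniformly in $f,g,K$. It remains to take $J$ large.
\end{proof}

We call $\cP(\mu,\nu)$ a \emph{functional} if it is the supremum of a family of integrals $\iint k(x,y)\mu(x)\nu(y)\,dx\,dy$ with $k\ge0$, and if
$$
\cP(\mu(\cdot/h),\nu(\cdot/h))=h^{n\delta}\cP(\mu,\nu),\qquad h>0 .
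$$
A functional is monotone and countably subadditive in each weight. The quantities $\cN$, $\cY$, $\cS_\theta$ and $\cS[\Phi]$ are functionals.

\begin{lemma}\label{L4}
Let $\cP$ and $\cQ$ be functionals. Assume that
\begin{equation}\label{Leb}
\cP(\mu,\nu)\lesssim\|\mu\|_{1/\alpha}\|\nu\|_{1/(\delta-\alpha)}
\end{equation}
for all $\alpha$ near some $\alpha_0\in(0,\delta)$. If $\cQ/\cP$ is unbounded on the pairs of bounded, compactly supported weights, then there are weights with $\cP<\infty$ and $\cQ=\infty$.
\end{lemma}

\begin{proof}
Take such pairs with $\cP(\mu_j,\nu_j)\le4^{-j}$ and $\cQ(\mu_j,\nu_j)\ge j$. Neither value changes if we pass to
$$
\tilde\mu_j=h_j^{-n\alpha_0}\mu_j(\cdot/h_j),\qquad\tilde\nu_j=h_j^{-n(\delta-\alpha_0)}\nu_j(\cdot/h_j).
$$
Applying \eqref{Leb} with $\alpha=\alpha_0\pm\zeta$ for a small $\zeta>0$, we get
$$
\cP(\tilde\mu_i,\tilde\nu_j)\le C_{ij}\min(h_i/h_j,h_j/h_i)^{n\zeta},
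$$
where $C_{ij}$ does not depend on the dilations. If $h_j$ grows fast enough, then $\cP(\tilde\mu_i,\tilde\nu_j)\le2^{-i-j}$ for all $i,j$, and $\tilde\mu_j,\tilde\nu_j\le2^{-j}$. Take $\mu=\sum\tilde\mu_j$ and $\nu=\sum\tilde\nu_j$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T3}}\label{S4}

We prove Theorem \ref{T3} first. The argument is of Marcinkiewicz type, with an extra decomposition according to the values of the weights.

\begin{proof}[Proof of Theorem \ref{T3}]
The bound $\cT_0\le\cY$ follows by testing on characteristic functions. For the upper bound we may assume, by homogeneity, that $\cT_\sigma\le1$. For $k,l\in\Z$ put
$$
X_k=\{2^k\le\mu<2^{k+1}\},\qquad Y_l=\{2^l\le\nu<2^{l+1}\}.
$$

Let $W\subset X_k$ and $E\subset Y_l$ have finite measure, let $|F|=2^s$, and let $T>0$. Put
$$
z=k+l+s\delta,\qquad R_0=\frac{2^{k+l}T}{|W|^{1-a}|E|^{1-b}|F|^{c}}\le R .
$$
Then $1+\log\Delta\le R_0^{-1/\sigma}$. In particular, $R_0\le1$.

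Let $H$ be the largest of $|W|,|E|,|F|$. The number $T=H^2/\Delta$ is at most the product of any two of these measures, so all three lie in $[H/\Delta,H]$. In the identity
$$
2^{-z}R_0=\frac{T}{|W|^{1-a}|E|^{1-b}|F|^{a+b}}
$$
the exponents in the denominator are positive and add up to $2$. Hence $\Delta^{-1}\le2^{-z}R_0\le\Delta$. It follows that
$$
1+\big|\log|W|-s\big|+\big|\log|E|-s\big|+|z|\le1+3\log\Delta+\log\frac1{R_0}\lesssim R_0^{-1/\sigma}.
$$

Suppose now that $|W|\le2^i$ and $|E|\le2^j$, and let $h=i-\log|W|\ge0$. Replacing $\log|W|$ by $i$ on the left costs at most a factor $1+h$. This is harmless, because $|W|^{1/p}(1+h)^\sigma\lesssim2^{i/p}$. The same applies to $E$, and we obtain
\begin{equation}\label{piece}
\Lambda(\chi_W,\chi_E,\chi_F)\lesssim\frac{2^{i/p+j/q'+s/r}}{(1+|i-s|+|j-s|+|k+l+s\delta|)^{\sigma}} .
\end{equation}
This is also true when $T=0$.

Every $\varphi\ge0$ with $\varphi^*(\infty)=0$ satisfies, almost everywhere,
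$$
\varphi\le\sum_{i\in\Z}\varphi^*(2^{i-1})\chi_{\{\varphi>\varphi^*(2^i)\}},
$$
and the $i$th set has measure at most $2^i$. Let $\|f\|_p=\|g\|_{q'}=\|K\|_{r,\infty}=1$. Apply this decomposition to $f\chi_{X_k}$, to $g\chi_{Y_l}$ and to $K$. For the kernel it gives $K\le2\sum_s2^{-s/r}\chi_{F_s}$, where we may enlarge $F_s$ so that $|F_s|=2^s$. The numbers
$$
A_{k,i}=2^{i/p}(f\chi_{X_k})^*(2^{i-1}),\qquad B_{l,j}=2^{j/q'}(g\chi_{Y_l})^*(2^{j-1})
$$
satisfy $\|A\|_{\ell^p(\Z^2)}\lesssim1$ and $\|B\|_{\ell^{p'}(\Z^2)}\le\|B\|_{\ell^{q'}(\Z^2)}\lesssim1$. Here we used $p\le q$.

Use \eqref{piece} and substitute $i=s+m_1$, $j=s+m_2$ and $l=m_3-k-\lfloor s\delta\rfloor$. This gives
$$
\Lambda(f,g,K)\lesssim\sum_{(m_1,m_2,m_3)\in\Z^3}\frac{\sum_{k,s}A_{k,\,s+m_1}\,B_{m_3-k-\lfloor s\delta\rfloor,\,s+m_2}}{(1+|m_1|+|m_2|+|m_3|)^{\sigma}} .
$$
For fixed $m_1,m_2,m_3$, each pair of indices runs once through $\Z^2$. So the inner sum is $\lesssim1$ by H\"older's inequality. The outer series converges because $\sigma>3$.
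\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume that $\cS_{\theta,\eps}\le1$. If $\delta<0$, testing on small balls about Lebesgue points shows that one of the weights vanishes. So let $\delta\ge0$. By Theorem \ref{T3}, it suffices to find $\eta>0$ such that the quantities \eqref{RD} always satisfy
\begin{equation}\label{goal}
R\lesssim\Delta^{-\eta}.
\end{equation}

Nothing changes if we interchange $(\mu,W,a)$ with $(\nu,E,b)$ and reflect $F$. We may therefore assume that $\lambda:=|E|/|W|\ge1$. Take $\rho$ and $\gamma$ from Lemma \ref{L1}, and put $Z=(\inf_W\mu)(\inf_E\nu)|W|^a|E|^{b-c}$. Since $|F|=\rho|E|/\gamma$, we have
\begin{equation}\label{RZ}
R=Z\rho^{1-c}\gamma^c,\qquad\Delta\le\lambda\rho^{-1}\gamma^{-2}.
\end{equation}

Let $\xi=\frac1{13}\max(\rho,\gamma^2/\lambda)$. The sets of Lemma \ref{L1} satisfy $|W'|>\xi|W|$ and $|E'|>\xi|E|$. Choose compact subsets $W''\subset W'$ and $E''\subset E'$ of measures exactly $\xi|W|$ and $\xi|E|$. Then $|E''-W''|\lesssim\lambda\rho^{-2}\gamma^{-3}|E|$. Inserting this pair in \eqref{Ste}, we get
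$$
Z\,\xi^{\delta}\lambda^{\eps}\big(\xi\rho^2\gamma^3/\lambda\big)^{\theta}\lesssim1 .
$$
For $0\le s\le\delta+\theta$ we have $\xi^{\delta+\theta}\gtrsim\rho^{\delta+\theta-s}(\gamma^2/\lambda)^s$. Together with \eqref{RZ}, this yields
\begin{equation}\label{three}
R\lesssim\rho^{\,1-c-\delta-3\theta+s}\;\gamma^{\,c-3\theta-2s}\;(1/\lambda)^{\eps-\theta-s}.
\end{equation}

Take $s=\min(\delta+\theta,3\theta+\zeta)$ with a small $\zeta>0$. The exponent of $\rho$ is then either $1-c-2\theta$ or $1-a-b+\zeta$. The other two exponents are at least $c-9\theta-2\zeta$ and $\eps-4\theta-\zeta$. By \eqref{theta}, all these numbers are positive for small $\zeta$. Since $\rho,\gamma,1/\lambda\le1$, estimate \eqref{goal} follows from \eqref{RZ} and \eqref{three}.
\end{proof}

\begin{remark}
If $p<q$, one may also take $s=0$ in \eqref{three}. Hence Theorem \ref{T1} remains true for $0\le\theta<\min\{\eps,\frac1{3r},\frac13(\frac1p-\frac1q)\}$.

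Let us also derive the sufficiency part of Theorem A. We have $\cG=\sup_tt^\delta\mu^{**}(t)\nu^{**}(t)$, and \eqref{reg} passes to $\mu^{**}$ and $\nu^{**}$. If $|E|=\lambda|W|$ with $\lambda\ge1$, the expression in \eqref{Ste} with $\theta=0$ is at most
$$
|W|^\delta\lambda^{b-c+\eps}\mu^{**}(|W|)\,\nu^{**}(\lambda|W|)\lesssim\cG\lambda^{b-c-\beta+\eps}.
$$
By symmetry, $\cS_{0,\eps}\lesssim\cG$ for $\eps=\min(\alpha+c-a,\beta+c-b)>0$.
\end{remark}

\section{Proofs of Theorem \ref{T2} and the corollaries}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (i) implies (ii). Assume (ii). For small $\eta>0$, the triple $(a,b,c)=(\alpha+\eta,\beta+\eta,2\eta)$ lies in the range \eqref{SWrange}. For this triple, the condition $\cS[1]<\infty$ given by \eqref{nec} is exactly \eqref{char}. Larger values of $\eta$ follow because $|E-W|^2\ge|E||W|$.

Assume (iii), and fix a triple satisfying \eqref{SWrange}. Then $c=(a-\alpha)+(b-\beta)$. Put $\eps=\frac12\min(a-\alpha,b-\beta)$. Choose $\eta\in(0,\eps)$ so small that $\theta=2\eta$ satisfies \eqref{theta}. By \eqref{char}, the expression in \eqref{Ste} is at most
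$$
C_\eta\Big(\frac{|W|}M\Big)^{a-\alpha-\eta}\Big(\frac{|E|}M\Big)^{b-\beta-\eta}\Big(\frac Mm\Big)^{\eps}\le C_\eta .
$$
Theorem \ref{T1} now gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The lower bound is contained in \eqref{nec}. Put $\eps=c-\max(a,b)-\theta$. Then \eqref{theta} holds, so it is enough to show that $\cS_{\theta,\eps}\le2\cS_\theta$.

By symmetry, let $|E|=\lambda|W|$ with $\lambda\ge1$. Slicing by parallel hyperplanes, we cover $E$ by at most $2\lambda$ compact subsets of measure $|W|$. One of them, $E'$, satisfies $\nu(E)\le2\lambda\nu(E')$. Since $|E'-W|\le|E-W|$, the expression in \eqref{Ste} is at most $2\lambda^{b-c+\theta+\eps}\cS_\theta\le2\cS_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Apply Theorem \ref{T2} with $\nu=1$ and $\beta=0$. Taking $E=W$ in \eqref{char} gives the stated condition. The converse follows from Ruzsa's triangle inequality $|W-W||E|\le|E-W|^2$. That inequality holds because $\chi_{W-E}*\chi_{E-W}\ge|E|$ on $W-W$.
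\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S6}

We first check the hypothesis \eqref{Leb} of Lemma \ref{L4}. Let $\alpha_0=\delta a/(a+b)$. For $\alpha$ near $\alpha_0$ and $\beta=\delta-\alpha$, we have $0<\alpha<a$ and $0<\beta<b$. H\"older's and O'Neil's inequalities give \eqref{Leb} for $\cN$, and hence for $\cY$. The bounds
$$
\mu(W)\le\|\mu\|_{1/\alpha}|W|^{1-\alpha},\qquad\nu(E)\le\|\nu\|_{1/\beta}|E|^{1-\beta},\qquad|E-W|\ge M
$$
give \eqref{Leb} for $\cS_\theta$, and for $\cS[t^\eta]$ when $\eta$ is small. So in each part it suffices to show that the relevant ratio is unbounded.

\begin{proof}[Proof of \textnormal{(A)}]
Let $\mu=\nu=\chi_V$, with $V$ from Lemma \ref{L3}. By \eqref{nec},
$$
|V|^{a+b}|V-V|^{-c}\le\cN\lesssim\kappa^{a+b}.
$$
Hence $1\lesssim|V-V|\le2^n$. Taking $E=W=V$, we find that $\cS[\Phi]/\cN\gtrsim\Phi(c_0\kappa^{-2})$ for small $\kappa$, where $c_0>0$ is a constant. This tends to infinity as $\kappa\to0$. The choice $\Phi(t)=t^{(c-\theta)/2}$ gives the statement about $\cS_\theta$.
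\end{proof}

We can now confirm that Theorem \ref{T1} covers weights with $\cG=\infty$ whenever $\delta>0$. For small $\eta$, apply (A) to the triple whose values of $a,b,c$ are $\alpha_0+\eta$, $\delta-\alpha_0+\eta$ and $2\eta$. This triple has the same $\delta$, and so the same $\cG$. We obtain weights with $\cG=\infty$ that satisfy \eqref{char} for this $\eta$, with $\alpha=\alpha_0$ and $\beta=\delta-\alpha_0$. By the proof of Theorem \ref{T2}, they satisfy the hypothesis of Theorem \ref{T1} for the original triple.

Parts (B) and (C) use a common construction. Fix $0<\lambda<1$ and a large integer $L$. Let $L_1=\lfloor\lambda L\rfloor$ and $L_2=L-L_1$, and take $A$ and $B$ as in Lemma \ref{L2}. Define
\begin{equation}\label{Y}
Y=\max\sum_{x\in A,\,y\in B}f(x)g(y)k(y-x),
\end{equation}
where the maximum is over nonnegative $f,g,k$ on $A$, $B$, $B-A$ with $\|f\|_{\ell^p}=\|g\|_{\ell^{q'}}=\|k\|_{\ell^r}=1$. Taking $f$ and $g$ constant and passing to Riemann sums, we get
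\begin{equation}\label{Ylow}
Y\ge(1+o(1))\,\|\omega_\lambda\|_{r'}\,\lambda^a(1-\lambda)^bL^\delta,\qquad L\to\infty .
\end{equation}
Here $\omega_\lambda$ is the convolution of the uniform probability densities on intervals of lengths $\lambda$ and $1-\lambda$. It is a nonconstant probability density on an interval of length one, so $\|\omega_\lambda\|_{r'}>1$.

Define $\pi:\Z^d\to\R^n$ by $\pi(x)=(3\sum_{i=1}^dx_iL^i,0,\dots,0)$. This map is additive, and it is injective on $A^d$, $B^d$ and $(B-A)^d$. In particular, the cubes $\pi(z)+[-1,1]^n$, $z\in(B-A)^d$, are disjoint. Let $\mu_d$ and $\nu_d$ be the characteristic functions of $\pi(A^d)+Q$ and $\pi(B^d)+Q$. We claim that
\begin{equation}\label{tensor}
2^{-n/r}Y^d\le\cY(\mu_d,\nu_d)\le Y^d .
\end{equation}

For the lower bound, take extremizers $f,g,k$ of \eqref{Y}. Assign the values of their $d$th tensor powers to the cubes $\pi(x)+Q$, $\pi(y)+Q$ and $\pi(z)+[-1,1]^n$, respectively. The resulting functions $f_d,g_d,K_d$ satisfy
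\begin{equation}\label{ext}
\Lambda(f_d,g_d,K_d)=Y^d,\qquad\|f_d\|_p=\|g_d\|_{q'}=1,\qquad\|K_d\|_r=2^{n/r}.
\end{equation}
For the upper bound, note that $\cY(\chi_Q,\chi_Q)\le1$ by Young's and H\"older's inequalities. Apply this on each pair of cubes. Then apply \eqref{Y} in each of the $d$ coordinates in turn.

Next, let $W\subset\pi(A^d)+Q$ and $E\subset\pi(B^d)+Q$ be compact. Put $\varphi(x)=|W\cap(\pi(x)+Q)|$ and $\psi(y)=|E\cap(\pi(y)+Q)|$. Both are at most $1$. If they are positive and $s+t>1$, the part of $E-W$ in $\pi(y-x)+[-1,1]^n$ has measure at least $\max(\varphi(x),\psi(y))\ge\varphi(x)^s\psi(y)^t$. Lemma \ref{L2} therefore gives
\begin{equation}\label{BM}
|E-W|\ge\Gamma(s,t)^d|W|^s|E|^t,\qquad s,t>0,\quad s+t>1 .
\end{equation}

\begin{proof}[Proof of \textnormal{(B)}]
Take $\lambda=a/(a+b)$. The definition of $\Gamma$ gives
$$
\Gamma(a/c,b/c)^{-c}=(1+o(1))\lambda^a(1-\lambda)^bL^\delta .
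$$
By \eqref{Ylow}, we can fix $L$ so that
\begin{equation}\label{strict}
\Gamma(a/c,b/c)^{-c}<Y .
\end{equation}
Put $a_1=a-\eta$, $b_1=b-\eta$ and $c_1=c-2\eta$. By continuity, $Y_1:=\Gamma(a_1/c_1,b_1/c_1)^{-c_1}<Y$ for small $\eta>0$. Now
$$
\cS[t^\eta]=\sup_{E,W}\frac{\nu_d(E)\mu_d(W)}{|W|^{1-a_1}|E|^{1-b_1}|E-W|^{c_1}} .
$$
Intersecting $W$ and $E$ with the supports of the weights does not decrease this quotient. So \eqref{BM} gives $\cS[t^\eta]\le Y_1^d$. By \eqref{tensor}, $\cY/\cS[t^\eta]\to\infty$ as $d\to\infty$.

For the second statement we may assume that $\theta_r<\theta\le c$. Take $\lambda=1/2$ and $L$ even. Then $\|\omega_{1/2}\|_{r'}=2(r'+1)^{-1/r'}$, and \eqref{Ylow} becomes
$$
Y\ge(1+o(1))2^{-\theta_r}(L/2)^\delta .
$$
Put $s=(\delta+\theta)/(2\theta)$. For $|E|=|W|$, the expression defining $\cS_\theta$ equals
$$
\nu_d(E)\mu_d(W)\,(|E||W|)^{s\theta-1}|E-W|^{-\theta},
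$$
and $s\theta<1$. As before, \eqref{BM} gives $\cS_\theta\le\Gamma(s,s)^{-\theta d}$. Finally,
$$
\Gamma(s,s)^{-\theta}=(1+o(1))2^{-\theta}(L/2)^\delta,
$$
which is less than $Y$ for large $L$. Fix such an $L$ and let $d\to\infty$.
\end{proof}

\begin{proof}[Proof of \textnormal{(C)}]
Fix $\lambda$ and $L$ as in \eqref{strict}, and let $f,g,k$ be extremizers of \eqref{Y}. We claim that $k$ is not constant on its support.

Let $A'$ and $B'$ be the supports of $f$ and $g$, and put $h(z)=\sum_xf(x)g(x+z)$. By the case of equality in H\"older's inequality, $Y=\|h\|_{\ell^{r'}}$ and $k$ is a multiple of $h^{r'-1}$. If the claim failed, $h$ would be constant on its support $B'-A'$. Then Lemma \ref{L2}, applied to $\chi_{A'}$ and $\chi_{B'}$, would give
$$
Y=\frac{\|f\|_{\ell^1}\|g\|_{\ell^1}}{(\#(B'-A'))^c}\le\frac{(\#A')^a(\#B')^b}{(\#(B'-A'))^c}\le\Gamma(a/c,b/c)^{-c}.
$$
This contradicts \eqref{strict}.

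Let $X$ be a random variable with $\mathbb P(X=z)=k(z)^r$. Let $S_d$ be the sum of $d$ independent copies of $r\ln k(X)$. By the claim, this variable has positive variance. For $t>0$ and $u=r\ln t$,
$$
t^r\,\#\{k^{\otimes d}>t\}=\mathbb E\big[e^{u-S_d}\chi_{\{S_d>u\}}\big]\le2\sup_{v\in\R}\mathbb P(v<S_d\le v+1).
$$
The right-hand side tends to zero by the central limit theorem. Thus $\|K_d\|_{r,\infty}\to0$. By \eqref{tensor} and \eqref{ext}, the weights $\mu_d,\nu_d$ satisfy $\cN/\cY\ge\|K_d\|_{r,\infty}^{-1}\to\infty$.
\end{proof}

\section{Final remarks}\label{final}

{\bf 1.} For comparison, we record the best condition that can be stated in terms of $\mu^*$ and $\nu^*$. The method is the classical one (cf.\ \cite{He}), and here $q<p$ is allowed. Let $\mathcal H$ be the norm, from $L^p(0,\infty)$ to $L^q(0,\infty)$, of the integral operator with kernel $\nu^*(t)\mu^*(s)\max(s,t)^{-1/r}$. Then $\cN\le r'\mathcal H$ for all weights, and $\cN\asymp\mathcal H$ for radial non-increasing weights.

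Indeed, by \cite[Lemma 1]{NT},
$$
\Lambda(f,g,K)\le\int_0^\infty\!\!\int_0^\infty(f\mu)^*(s)(g\nu)^*(t)K^{**}(\max(s,t))\,ds\,dt .
$$
We have $K^{**}(t)\le r't^{-1/r}\|K\|_{r,\infty}$ and $\int_0^s(f\mu)^*\le\int_0^sf^*\mu^*$. Since $\max(s,t)^{-1/r}$ is non-increasing in each variable, Hardy's lemma lets us replace $(f\mu)^*$ and $(g\nu)^*$ by $f^*\mu^*$ and $g^*\nu^*$. For the converse, take $K=|x|^{-n/r}$ and radial $f,g$, and use $|y-x|\le2\max(|x|,|y|)$.

The operator is the sum of a Hardy operator and an adjoint one. So $\mathcal H$ is given by the usual formulas for all $1<p,q<\infty$; see \cite{KMP}. For $p\le q$,
$$
\mathcal H\asymp\sup_{t>0}\|\mu^*\|_{L^{p'}(0,t)}\|s^{-1/r}\nu^*\|_{L^q(t,\infty)}+\sup_{t>0}\|s^{-1/r}\mu^*\|_{L^{p'}(t,\infty)}\|\nu^*\|_{L^q(0,t)}.
$$
Always $\cG\lesssim\mathcal H$. Hence the weights with $\cG=\infty$ found above are not covered by any sufficient condition that depends only on $\mu^*$ and $\nu^*$.

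\medskip
{\bf 2.} Replacing $(a,b)$ by $(a+t,b-t)$ multiplies the expression in \eqref{Ste} by $(|W|/|E|)^t$. For small $|t|$ this is absorbed by decreasing $\eps$. So the Marcinkiewicz theorem extends Theorem \ref{T1} to Lorentz spaces. Namely, if \eqref{theta} holds and $0<\tau_1\le\tau_2\le\infty$, the operator $f\mapsto\nu\cdot(K*(\mu f))$ maps $L^{p,\tau_1}$ to $L^{q,\tau_2}$ with norm $\lesssim\cS_{\theta,\eps}\|K\|_{r,\infty}$. For $K=|x|^{\gamma-n}$ and $p\le q$, this also improves \cite[Th.~2(A)]{NT}.

\medskip
{\bf 3.} We have not found the largest admissible $\theta$ in Corollary \ref{C1}. For $\delta>0$ the critical value is positive and at most $\theta_r$; for instance, $\theta_2=0.29\ldots$. Nor do we know the smallest admissible $\sigma$ in Theorem \ref{T3}. We have no exact criterion for arbitrary weights and a single triple $(p,q,r)$. Theorem \ref{T4} shows that such a criterion cannot take any of the forms considered here.

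\end{document}
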